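\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcov}{\mathrm{dcov}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{\mathcal{D}}}

\title{The Exact Mixing Condition for the Empirical Distance Covariance on Separable Metric Spaces}
\author{Claude}
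\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the asymptotic distribution of the empirical distance covariance of a stationary, absolutely regular sequence with values in arbitrary separable metric spaces. Neither negative type nor $\sigma$-compactness is needed. The only assumption is the convergence of one series, which combines the mixing coefficients with the tails of the data. We show that this assumption is exact: for every pair of non-degenerate marginals with finite first moments and every mixing rate for which the series diverges, there is a sequence whose rescaled statistic is not even tight. On spaces of negative type, absolute regularity can be replaced by $\alpha$-mixing, whereas on general compact spaces no rate of $\alpha$-mixing suffices. Our main tool is a limit theorem for degenerate V-statistics of order 2, which covers all bounded measurable kernels as soon as the $\beta$-mixing coefficients are summable.
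\end{abstract}

\paragraph*{MSC2020 subject classification}
62H20, 62G20, 60F05, 60G10

\section{Introduction}
The distance covariance of Sz\'ekely, Rizzo and Bakirov \cite{srb} was carried over to separable metric spaces $\cX$ and $\cY$ by Lyons \cite{lyons}. Let $\theta$ be a probability measure on $\cX\times\cY$ whose marginals $\mu$ and $\nu$ have finite first moments. Writing $d$ for either metric, put
\begin{gather*}
a_\mu(x):=\int d(x,x')\dd\mu(x'),\qquad D(\mu):=\int a_\mu\dd\mu,\\
d_\mu(x,x'):=d(x,x')-a_\mu(x)-a_\mu(x')+D(\mu),
\end{gather*}
and define $d_\nu$ in the same way. With $z=(x,y)$ and $z'=(x',y')$, the distance covariance is
$$
\dcov(\theta):=\int\delta_\theta\dd\theta^2,\qquad\text{where}\quad \delta_\theta(z,z'):=d_\mu(x,x')d_\nu(y,y').
$$
It vanishes if $\theta=\mu\otimes\nu$. Tests of independence are based on $n\,\dcov(\theta_n)$, where $\theta_n$ is the empirical measure of observations $Z_k=(X_k,Y_k)$, $1\le k\le n$, with law $\theta$. For iid observations, the limit of this statistic is the subject of Theorem 2.7 in \cite{lyons}.

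The known results for dependent observations assume that both spaces are of \emph{negative type}, i.e.\ that $d(x,x')=\|\phi(x)-\phi(x')\|^2$ for some map $\phi$ into a Hilbert space. Davis, Matsui, Mikosch and Wan \cite{davis} treat $\alpha$-mixing sequences in Euclidean spaces. Kroll \cite[Theorem 3]{kroll} proves that $n\,\dcov(\theta_n)$ converges in distribution if $\theta=\mu\otimes\nu$, the spaces are $\sigma$-compact and of negative type, the marginals have $(1+\varepsilon)$-moments, and $\beta(n)=O(n^{-r})$ with $r>6+12/\varepsilon$. He also asks whether $\alpha$-mixing would be enough. The weakest assumptions known to us in this setting are those of Diz-Castro, Febrero-Bande and Gonz\'alez-Manteiga \cite[Theorem 2]{diz}. Their theorem concerns positive definite kernels and near epoch dependent data. For absolutely regular data in spaces of negative type, it requires $(1+\varepsilon)$-moments and $\sum_k\beta(k)^{\varepsilon/(1+\varepsilon)}<\infty$.

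Negative type fails for many familiar spaces, among them $\mathbb{R}^3$ with the maximum norm and $C[0,1]$. Without it, the statistic is no longer a squared Hilbert norm, and $\delta_\theta$ is an indefinite kernel whose eigenvalues are in general only known to be square summable. Limit theorems for degenerate V-statistics of dependent data typically ask for more: positive definiteness \cite[Theorem 2]{kroll}, absolutely summable eigenvalues or expansion coefficients \cite{eagleson,borisov,boniece}, or Lipschitz-type conditions on a Euclidean space \cite{leucht}. Moreover, the usual second moment bound for such statistics, which goes back to Yoshihara \cite{yoshihara}, needs $\sum_k k\beta(k)<\infty$ even for bounded kernels; see \cite{giraudo26} for a recent version.

In Section \ref{sec:metric}, we remove all geometric assumptions and determine the exact condition on tails and mixing rates. Fix base points $x_0,y_0$, write $|x|:=d(x,x_0)$ and $|y|:=d(y,y_0)$, and let
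$$
W(z):=(1+|x|)(1+|y|).
$$
With $Q_W$ denoting the upper quantile function of $W$ under $\theta$, the condition is
\begin{equation}\label{eq:A}
\sum_{k=0}^\infty\int_0^{\beta(k)}Q_W(u)\dd u<\infty.
\end{equation}
Our main result consists of Theorems \ref{thm:main} and \ref{thm:exact}. The first shows that under \eqref{eq:A} and $\theta=\mu\otimes\nu$, the sequence $n\,\dcov(\theta_n)$ converges in distribution on any pair of separable metric spaces. It also gives asymptotic normality for general $\theta$. The second shows that \eqref{eq:A} cannot be weakened for any non-degenerate $\mu$ and $\nu$. Theorem \ref{thm:alpha} answers the question on $\alpha$-mixing, positively for spaces of negative type and negatively in general. The positive half is a short consequence of a known central limit theorem in Hilbert spaces. The other results rest on Theorem \ref{thm:V}, a limit theorem for degenerate V-statistics with measurable kernels. In Section \ref{sec:pseudo}, we extend Theorem \ref{thm:main} to all positive powers of the metrics.

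Condition \eqref{eq:A} has the form introduced for partial sums by Doukhan, Massart and Rio \cite{dmr}; for its sharpness in that setting, see \cite{dmr} and Bradley \cite{bradley97}. We reach it for quadratic statistics by estimating first instead of second moments, and by coupling separately on each dyadic scale of distances from the diagonal. Coupling of blocks has been applied to U-statistics before, for instance in \cite{giraudo23}, and the dyadic tiling is the Whitney decomposition familiar from analysis.

We now fix notation. All sequences $(Z_k)$ are strictly stationary with marginal law $\theta$. Completing the spaces changes neither the statistic nor the mixing coefficients, so there is no loss in assuming that the spaces are Polish and that the sequence is indexed by $\Z$. For $n\ge1$, let
$$
\alpha(n):=\sup\{|\PP(A\cap B)-\PP(A)\PP(B)| : A\in\sigma(Z_k,k\le0),\ B\in\sigma(Z_k,k\ge n)\},
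$$
and let $\beta(n)$ be the total variation distance (the largest difference over measurable sets) between the joint law of $(Z_k)_{k\le0}$ and $(Z_k)_{k\ge n}$ and the product of their laws. We set $\alpha(0)=\beta(0)=1$. Then $\alpha(n)\le\beta(n)$; see \cite{bradley} for background.

For an integrable random variable $U\ge0$ and $u\ge0$, let
$$
Q_U(u):=\inf\{c\ge0:\PP(U>c)\le u\},\qquad \tau_U(u):=\int_0^uQ_U(v)\dd v.
$$
Functions of $z$ are regarded as random variables under $\theta$. The standard formula $\tau_U(u)=\inf_{c\ge0}\{cu+\E(U-c)^+\}$ shows that $\tau_U$ is monotone, positively homogeneous and subadditive in $U$, and that
\begin{equation}\label{eq:tau}
\tau_U(2u)\le2\tau_U(u),\qquad \E[U\chi]\le\tau_U(\E\chi)
\end{equation}
for every random variable $0\le\chi\le1$. Condition \eqref{eq:A} reads $\sum_{k\ge0}\tau_W(\beta(k))<\infty$. It implies $\E W<\infty$ and, since $W\ge1$, also $\sum_k\beta(k)<\infty$.

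Apart from textbook facts, we use the following three results.
\begin{enumerate}
\item[(B)] (Berbee \cite{berbee}, applied successively; see \cite[Chapter 5]{rio}.) Given random elements $U_1,\dots,U_R$ of Polish spaces, an extension of the probability space carries independent $U_1^*,\dots,U_R^*$ such that $U_r^*$ has the law of $U_r$, and $\PP(U_r^*\ne U_r)$ is at most the $\beta$-coefficient between $(U_1,\dots,U_{r-1})$ and $U_r$.
\item[(C)] (\cite{dmr} on the real line, Merlev\`ede, Peligrad and Utev \cite{mpu} in general.) Let $(U_k)$ be a centred, strictly stationary sequence in a separable Hilbert space with $\sum_{k\ge0}\tau_{\|U_0\|^2}(\alpha(k))<\infty$. Then $n^{-1/2}\sum_{k=1}^nU_k$ converges in distribution to a centred Gaussian element $N$ with $\E\langle N,e\rangle\langle N,e'\rangle=\sum_{t\in\Z}\E\langle U_0,e\rangle\langle U_t,e'\rangle$.
\item[(K)] (Kolmogorov and Rozanov \cite{kr}.) The $\alpha$-coefficient between two jointly Gaussian families is at most the supremum of the correlations between finite linear combinations of the first family and of the second.
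\end{enumerate}

\section{Results for metric spaces}
\label{sec:metric}
We begin with general V-statistics. Up to and including Theorem \ref{thm:V}, the sequence $(Z_k)$ takes values in a Polish space $\cZ$ and satisfies $\sum_k\beta(k)<\infty$.

The dependence will be absorbed into a change of measure. For $t\ne0$, let $\Delta_t:=\mathcal{L}(Z_0,Z_t)-\theta^2$. Its positive and negative parts satisfy
\begin{equation}\label{eq:jordan}
\Delta_t^+\le\mathcal{L}(Z_0,Z_t),\qquad\Delta_t^-\le\theta^2,\qquad\Delta_t^\pm(\cZ^2)\le\beta(|t|).
\end{equation}
Let $\rho_t$ be the first marginal of $\Delta_t^++\Delta_t^-$. By stationarity, the second marginal is $\rho_{-t}$. Define
$$
\rho:=\theta+\sum_{t\ne0}\rho_t.
$$
The next lemma is a form of the variance inequality of Delyon and Viennet, see \cite{viennet} and \cite[Chapter 1]{rio}.

\begin{lemma}\label{lem:rho}
The measure $\rho$ is finite, and $\int U\dd\rho\le4\sum_{k\ge0}\tau_U(\beta(k))$ for every $\theta$-integrable $U\ge0$. For $f\in L^2(\rho)$ and finite $I\subset\Z$,
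\begin{equation}\label{eq:var}
\mathrm{Var}\Big(\sum_{i\in I}f(Z_i)\Big)\le|I|\int f^2\dd\rho.
\end{equation}
There is a self-adjoint operator $G$ on $L^2(\rho)$ with $0\le G\le\mathrm{Id}$ such that
$$
\Gamma(f,g):=\sum_{t\in\Z}\Cov(f(Z_0),g(Z_t))=\langle Gf,g\rangle_{L^2(\rho)},
$$
where the series converges absolutely.
\end{lemma}
\begin{proof}
By \eqref{eq:jordan}, $\rho_t$ has a $\theta$-density $2\chi_t$ with $0\le\chi_t\le1$ and $\int\chi_t\dd\theta\le\beta(|t|)$. The first two claims thus follow from \eqref{eq:tau}. For $t\ne0$,
$$
|\Cov(f(Z_0),g(Z_t))|=\Big|\int f(z)g(z')\dd\Delta_t\Big|\le\frac12\int f^2\dd\rho_t+\frac12\int g^2\dd\rho_{-t}.
$$
Hence $\sum_{t\in\Z}|\Cov(f(Z_0),g(Z_t))|\le\frac12\int(f^2+g^2)\dd\rho$, which gives \eqref{eq:var} and shows that $\Gamma$ is a bilinear form of norm at most $1$. It is symmetric by stationarity, and $\Gamma(f,f)=\lim_n n^{-1}\mathrm{Var}(\sum_{i=1}^nf(Z_i))\ge0$.
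\end{proof}

By a \emph{kernel} we mean a symmetric measurable function $h:\cZ^2\to\mathbb{R}$. It is \emph{degenerate} if $\int h(z,z')\dd\theta(z')=0$ for all $z$. We write $V_h:=n^{-2}\sum_{i,j=1}^nh(Z_i,Z_j)$, and $\|h\|_\rho$ for the norm in $L^2(\rho^2)$. Let $\tau_h(u)$ be the supremum of $\tau_U(u)$, where $U$ ranges over the variables $|h(Z_0,Z_t)|$, $t\in\Z$, and $|h(Z,Z')|$ with $(Z,Z')\sim\theta^2$. We call a degenerate kernel \emph{admissible} if these variables are integrable and
$$
\|h\|_\rho<\infty,\qquad\sum_{k\ge0}\tau_h(\beta(k))<\infty.
$$
Admissible kernels form a vector space. It contains the \emph{elementary} kernels, by which we mean finite sums $\sum_kc_kf_k(z)f_k(z')$ with real $c_k$ and bounded, $\theta$-centred $f_k$. For admissible $h$ and $t\ne0$, \eqref{eq:tau} and \eqref{eq:jordan} give $|\E h(Z_0,Z_t)|=|\int h\dd\Delta_t|\le2\tau_h(\beta(|t|))$. Therefore
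\begin{equation}\label{eq:mean}
m(h):=\sum_{t\in\Z}\E h(Z_0,Z_t)=\lim_{n\to\infty}\E[nV_h],
\end{equation}
and the series converges absolutely.

\begin{lemma}\label{lem:adm}
Let $h$ be a degenerate kernel.
\begin{enumerate}[(i)]
\item If $|h(z,z')|\le\sqrt{U(z)U(z')}$ with $\sum_{k\ge0}\tau_U(\beta(k))<\infty$, then $h$ is admissible.
\item If, for some $\varepsilon>0$, we have $h\in L^{2+\varepsilon}(\theta^2)$, $\sup_t\E|h(Z_0,Z_t)|^{1+\varepsilon/2}<\infty$ and $\sum_k\beta(k)^{\varepsilon/(2+\varepsilon)}<\infty$, then $h$ is admissible.
\item If $h$ is admissible, it is a limit of elementary kernels in $\|\cdot\|_\rho$. If $\cZ=\cX\times\cY$ and $h(z,z')$ depends only on $(x,x')$, the functions $f_k$ can be taken to depend only on $x$, and likewise for $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) From $|h(z,z')|\le(U(z)+U(z'))/2$ we get $\tau_h\le\tau_U$. Moreover, $\|h\|_\rho\le\int U\dd\rho<\infty$ by Lemma \ref{lem:rho}.

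(ii) Let $p:=(2+\varepsilon)/\varepsilon$, the exponent conjugate to $1+\varepsilon/2$. H\"older's inequality gives $\tau_h(u)\le Cu^{1/p}$. Since $\|\chi_t\|_{L^p(\theta)}\le\beta(|t|)^{1/p}$, the $\theta$-density of $\rho$ lies in $L^p(\theta)$. Another application of H\"older's inequality gives $\|h\|_\rho<\infty$.

(iii) Approximate $h$ in $L^2(\rho^2)$ by linear combinations of indicators of rectangles. After symmetrisation and polarisation, these have the form $\sum_kc_kf_k(z)f_k(z')$ with bounded $f_k$. The operator $\Pi f:=f-\int f\dd\theta$ is bounded on $L^2(\rho)$, because $\theta\le\rho$ and $\rho$ is finite. Thus $\Pi\otimes\Pi$ is bounded on $L^2(\rho^2)$. It fixes $h$ and turns the approximants into elementary kernels. For the last claim, argue in the same way with the marginal of $\rho$ on $\cX$ or $\cY$.
\end{proof}

The following estimate is the central step. Its right-hand sides involve only $\|h\|_\rho$, and not $\tau_h$. This is what allows us to approximate $h$ without controlling the approximation under the laws of $(Z_0,Z_t)$, which may be singular with respect to $\theta^2$.

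\begin{lemma}\label{lem:key}
Let $h$ be admissible, $H_n:=(h(Z_i,Z_j))_{1\le i,j\le n}$ and $\one:=(1,\dots,1)^\top$. With $\|\cdot\|_2$ denoting the Euclidean norm,
\begin{align}
\limsup_{n\to\infty}\E|nV_h-m(h)|&\le126\,\|h\|_\rho,\label{eq:key1}\\
\limsup_{n\to\infty}n^{-1}\E\|H_n\one\|_2&\le63\,\|h\|_\rho.\label{eq:key2}
\end{align}
\end{lemma}
\begin{proof}
We index the sample by $0,\dots,n-1$. For a matrix $M$, let $N(M)$ denote either $|\one^\top M\one|$ or $\|M\one\|_2$. Both are seminorms and are at most $\sum_{i,j}|M_{ij}|$.

\emph{Step 1: Decomposition.} For $s\ge0$, let $g_s(i,j):=|\lfloor i/2^s\rfloor-\lfloor j/2^s\rfloor|$. This is non-increasing in $s$ and vanishes once $2^s\ge n$. If $|i-j|\ge2$, the \emph{level} of $(i,j)$ is the largest $s$ with $g_s(i,j)\ge2$. Fix $s_0$ and write
$$
H_n=H^{\mathrm{near}}+H^{\mathrm{far}},\qquad H^{\mathrm{far}}=\sum_{s\ge s_0,\ 2^s<n}H^{(s)},
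$$
where $H^{\mathrm{near}}$ retains the entries with $g_{s_0}(i,j)\le1$ and $H^{(s)}$ retains those of level $s$.

Fix $s$, and let $q:=2^s$ and $I_a:=[aq,(a+1)q)\cap\{0,\dots,n-1\}$. The pairs $i<j$ of level $s$ are those with $g_s\ge2$ and $g_{s+1}\le1$. They form the disjoint union of the rectangles
$$
I_{2c}\times I_{2c+2},\qquad I_{2c}\times I_{2c+3},\qquad I_{2c+1}\times I_{2c+3},\qquad c\ge0.
$$
Sort these into nine classes, according to the three types and the residue of $c$ modulo $3$. Within a class, the indices $a$ of any two of the sides $I_a$ differ by at least $2$. Hence all sides are disjoint and at distance greater than $q$ from each other, and $\sum|I||J|\le nq$, where the sum runs over the rectangles $I\times J$ of the class.

\emph{Step 2: One class.} Let $M$ be the symmetric matrix which retains the entries of $H_n$ in the rectangles of one class and in their mirror images. Apply (B) to the blocks $(Z_i)_{i\in I}$, where $I$ runs through the sides of the class from left to right. We obtain independent blocks $(Z_i^*)_{i\in I}$ with the same laws, each differing from the original with probability at most $\beta(q)$. Define $M^*$ like $M$, using the $Z_i^*$. For a retained entry, $(Z_i,Z_j)\ne(Z_i^*,Z_j^*)$ has probability at most $2\beta(q)$, and $(Z_i^*,Z_j^*)\sim\theta^2$. By \eqref{eq:tau}, $\E|M_{ij}-M_{ij}^*|\le4\tau_h(\beta(q))$, and so
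\begin{equation}\label{eq:cost}
\E N(M-M^*)\le8nq\,\tau_h(\beta(q)).
\end{equation}

The sums $T_{IJ}:=\sum_{i\in I,j\in J}h(Z_i^*,Z_j^*)$ belonging to the rectangles of the class are independent and centred. We apply \eqref{eq:var} first to the block $J$, conditionally on the block $I$, and then to the block $I$. By degeneracy, the summands are centred both times, so that
$$
\E T_{IJ}^2\le|J|\int\E\Big(\sum_{i\in I}h(Z_i^*,z')\Big)^2\dd\rho(z')\le|I||J|\,\|h\|_\rho^2.
$$
Thus $\E|\one^\top M^*\one|\le2\sqrt{nq}\,\|h\|_\rho$. Similarly, for $i\in I$,
$$
\E\Big(\sum_{j\in J}h(Z_i^*,Z_j^*)\Big)^2\le|J|\int h^2\dd(\theta\otimes\rho)\le q\|h\|_\rho^2,
$$
and the same holds with $I$ and $J$ exchanged. Every index lies in at most one side, so $\E\|M^*\one\|_2^2\le nq\|h\|_\rho^2$. For both seminorms, therefore,
\begin{equation}\label{eq:coupled}
\E N(M^*)\le2\sqrt{nq}\,\|h\|_\rho.
\end{equation}

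\emph{Step 3: Summation.} We add \eqref{eq:cost} and \eqref{eq:coupled} over all classes and levels. Since $\sum_{2^s<n}\sqrt{2^s/n}\le(1-2^{-1/2})^{-1}<7/2$, we obtain
\begin{equation}\label{eq:far}
n^{-1}\E N(H^{\mathrm{far}})\le72\sum_{s\ge s_0}2^s\tau_h(\beta(2^s))+63\,\|h\|_\rho.
\end{equation}
The sequence $\tau_h(\beta(k))$ is non-increasing and summable. By Cauchy's condensation test, the sum in \eqref{eq:far} tends to $0$ as $s_0\to\infty$.

\emph{Step 4: The near part.} Here $s_0$ is fixed. Up to a bounded number of entries, $\one^\top H^{\mathrm{near}}\one$ is an ergodic sum of an integrable function under the $2^{s_0}$-th power of the shift. This power is ergodic, because the sequence is mixing. By the $L^1$ ergodic theorem,
$$
n^{-1}\E\big|\one^\top H^{\mathrm{near}}\one-\E[\one^\top H^{\mathrm{near}}\one]\big|\to0.
$$
Centring at most doubles the $L^1$ norm of the far part. So \eqref{eq:key1} follows from \eqref{eq:mean} and \eqref{eq:far} by letting first $n$ and then $s_0$ tend to infinity.

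Finally, the $i$-th entry of $H^{\mathrm{near}}\one$ is bounded in modulus by $R_i:=\sum_{j\in\Z:\,|j-i|<2^{s_0+1}}|h(Z_i,Z_j)|$. The $R_i$ are identically distributed and integrable. For every $c>0$,
$$
n^{-1}\E\|H^{\mathrm{near}}\one\|_2\le cn^{-1/2}+\E(R_0-c)^+.
$$
The left-hand side thus tends to $0$, and \eqref{eq:key2} follows from \eqref{eq:far}.
\end{proof}

For $h\in L^2(\rho^2)$, let $T_h$ be the operator $f\mapsto\int h(\cdot,z)f(z)\dd\rho(z)$ on $L^2(\rho)$. Its Hilbert--Schmidt norm is $\|h\|_\rho$.

\begin{theorem}\label{thm:V}
Let $(Z_k)$ be a strictly stationary sequence in a Polish space with $\sum_k\beta(k)<\infty$, and let $h$ be an admissible kernel, for example any bounded degenerate kernel. Then
$$
nV_h\tod m(h)+\sum_{k}\kappa_k(\xi_k^2-1),
$$
where the $\xi_k$ are independent standard Gaussian variables and the $\kappa_k$ are the eigenvalues of $G^{1/2}T_hG^{1/2}$. We have $\sum_k\kappa_k^2\le\|h\|_\rho^2$, and the series converges in $L^2$.
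\end{theorem}
\begin{proof}
Let $\xi$ be an isonormal Gaussian process on $L^2(\rho)$ and $(e_a)$ an orthonormal basis. For a self-adjoint Hilbert--Schmidt operator $K$, consider the double Wiener--It\^o integral
$$
J(K):=\sum_{a,b}\langle Ke_a,e_b\rangle\big(\xi(e_a)\xi(e_b)-\langle e_a,e_b\rangle\big).
$$
The map $J$ is linear, $\E J(K)^2=2\|K\|_{\mathrm{HS}}^2$, and $J(\langle\cdot,u\rangle u)=\xi(u)^2-\|u\|^2$. Put $J_h:=J(G^{1/2}T_hG^{1/2})$. Then $\E J_h^2\le2\|h\|_\rho^2$, and by the spectral theorem $J_h$ has the law of $\sum_k\kappa_k(\xi_k^2-1)$.

If $g(z,z')=\sum_kc_kf_k(z)f_k(z')$ is elementary, (C) and the continuous mapping theorem give
\begin{align*}
nV_g-m(g)&=\sum_kc_k\Big\{\Big(n^{-1/2}\sum_{i=1}^nf_k(Z_i)\Big)^2-\Gamma(f_k,f_k)\Big\}\\
&\tod\sum_kc_k\big\{\xi(G^{1/2}f_k)^2-\|G^{1/2}f_k\|^2\big\}=J_g.
\end{align*}
By Lemma \ref{lem:adm} (iii), there are elementary $g_l$ with $\|h-g_l\|_\rho\to0$. Then $J_{g_l}\to J_h$ in $L^2$, and \eqref{eq:key1}, applied to $h-g_l$, yields
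$$
\lim_{l\to\infty}\limsup_{n\to\infty}\E\big|(nV_h-m(h))-(nV_{g_l}-m(g_l))\big|=0.
$$
The claim follows from Theorem 3.2 in \cite{billingsley}.
\end{proof}

By Lemma \ref{lem:adm} (i), the theorem applies to $h(z,z')=f(z)f(z')$ for centred $f$ under the $\beta$-mixing form of the condition in (C). In this sense, a general kernel with a product envelope needs no stronger assumption than a squared partial sum.

We return to the distance covariance. The upper bound in the next lemma is known, cf.\ \cite[Section 3]{janson}.

\begin{lemma}\label{lem:kernel}
Let $\mu$ have a finite first moment. There is a constant $C$ such that
$$
|d_\mu(x,x')|\le C\sqrt{(1+|x|)(1+|x'|)}\qquad\text{for all }x,x'.
$$
If $\mu$ is not a point mass, there is a $c>0$ such that $-d_\mu(x,x)\ge c(1+|x|)$ for all $x$.
\end{lemma}
\begin{proof}
The function $k(x,x'):=d(x,x')-|x|-|x'|$ satisfies $|k(x,x')|\le2(|x|\wedge|x'|)\le2\sqrt{|x||x'|}$. Centring $k$ in both arguments with respect to $\mu$ gives $d_\mu$. Hence $|d_\mu(x,x')|\le2(\sqrt{|x|}+a)(\sqrt{|x'|}+a)$ with $a:=\int\sqrt{|x|}\dd\mu$.

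For the lower bound, write
$$
-d_\mu(x,x)=\int\big\{d(x,u)+d(x,u')-d(u,u')\big\}\dd\mu^2(u,u').
$$
The integrand is non-negative. Choose $x_1,x_2$ in the support of $\mu$ with $d(x_1,x_2)=8r>0$, and let $B_i$ be the open ball of radius $r$ around $x_i$. Given $x$, let $x_i$ be the farther of the two points, so that $d(x,x_i)\ge4r$. On $B_i^2$, the integrand is at least $2d(x,x_i)-4r\ge d(x,x_i)$. Thus
$$
-d_\mu(x,x)\ge\big(\mu(B_1)\wedge\mu(B_2)\big)^2\max\{4r,|x|-|x_1|\},
$$
which implies the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cX$ and $\cY$ be separable metric spaces, and let $(Z_k)$ be a strictly stationary sequence in $\cX\times\cY$ with marginal law $\theta$ which satisfies \eqref{eq:A}.
\begin{enumerate}[(i)]
\item If $\theta=\mu\otimes\nu$, then
$$
n\,\dcov(\theta_n)\tod\sum_{t\in\Z}\E\delta_\theta(Z_0,Z_t)+\sum_k\kappa_k(\xi_k^2-1).
$$
The first series converges absolutely, the $\xi_k$ are independent standard Gaussian variables, and the $\kappa_k$ are the square summable eigenvalues of $G^{1/2}T_{\delta_\theta}G^{1/2}$.
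\item For arbitrary $\theta$, with $\delta_1(z):=\int\delta_\theta(z,z')\dd\theta(z')$,
$$
\sqrt n\,\big(\dcov(\theta_n)-\dcov(\theta)\big)\tod\mathcal{N}\big(0,4\Gamma(\delta_1,\delta_1)\big).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Regard $a:=d_\mu$ and $b:=d_\nu$ as kernels on $\cX\times\cY$. For any $\theta$, they are degenerate, and they are admissible by Lemma \ref{lem:kernel} and Lemma \ref{lem:adm} (i) with $U=CW$. Let $A_n$ and $B_n$ be the corresponding matrices, and let $\Pi_n:=\mathrm{Id}-n^{-1}\one\one^\top$. Since $d_\mu-d$ is a sum of functions of one argument, the matrix $(d_{\mu_n}(X_i,X_j))$ for the empirical marginal $\mu_n$ equals $\Pi_nA_n\Pi_n$, and likewise for $\nu_n$. Thus $\dcov(\theta_n)=n^{-2}\mathrm{tr}(A_n\Pi_nB_n\Pi_n)$, which expands to
\begin{equation}\label{eq:expand}
n\,\dcov(\theta_n)=nV_{\delta_\theta}-2R_n+n^{-1}(nV_a)(nV_b),\qquad R_n:=n^{-2}\langle A_n\one,B_n\one\rangle.
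\end{equation}
By \eqref{eq:key1}, the last summand tends to $0$ in probability. By \eqref{eq:key2} and the Cauchy--Schwarz inequality, $(R_n)$ is tight.

(i) Now $\delta_\theta$ is degenerate, and $|\delta_\theta(z,z')|\le C\sqrt{W(z)W(z')}$. So $\delta_\theta$ is admissible, and Theorem \ref{thm:V} gives the asserted limit for $nV_{\delta_\theta}$. It remains to show that $R_n\to0$ in probability.

Let $a'$ and $b'$ be elementary kernels which depend only on the $\cX$- and the $\cY$-coordinates, respectively, and define $R_n'$ from them as in \eqref{eq:expand}. Then $R_n'$ is a fixed linear combination of terms
$$
\Big(n^{-1/2}\sum_{i=1}^nf(X_i)\Big)\Big(n^{-1/2}\sum_{i=1}^ng(Y_i)\Big)\Big(n^{-1}\sum_{i=1}^nf(X_i)g(Y_i)\Big)
$$
with bounded centred $f$ and $g$. As $\theta=\mu\otimes\nu$, the product $f(x)g(y)$ is centred too. By \eqref{eq:var}, the first two factors are tight and the third tends to $0$. Hence $R_n'\to0$ in probability. On the other hand, bilinearity, the Cauchy--Schwarz inequality and \eqref{eq:key2} give
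$$
\limsup_{n\to\infty}\E|R_n-R_n'|^{1/2}\le63\Big(\sqrt{\|a-a'\|_\rho\|b\|_\rho}+\sqrt{\|a'\|_\rho\|b-b'\|_\rho}\Big).
$$
By Lemma \ref{lem:adm} (iii), the right-hand side can be made arbitrarily small.

(ii) We have $|\delta_1|\le C\sqrt W$. The kernel $h(z,z'):=\delta_\theta(z,z')-\delta_1(z)-\delta_1(z')+\dcov(\theta)$ is degenerate and, since $W\ge1$, admissible by Lemma \ref{lem:adm} (i). So $nV_h$ is tight, and \eqref{eq:expand} gives
$$
\dcov(\theta_n)-\dcov(\theta)=\frac2n\sum_{i=1}^n\big(\delta_1(Z_i)-\dcov(\theta)\big)+O_\PP(n^{-1}).
$$
An application of (C) completes the proof.
\end{proof}

\begin{corollary}\label{cor:rates}
Let $\theta=\mu\otimes\nu$. The convergence in Theorem \ref{thm:main} (i) holds in each of the following cases.
\begin{enumerate}[(i)]
\item $|X_0|$ and $|Y_0|$ are bounded, and $\sum_k\beta(k)<\infty$.
\item They have finite $(1+\varepsilon)$-moments, and $\sum_kk^{1/\varepsilon}\beta(k)<\infty$.
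\item They belong to $L\log L$, and $\beta(k)$ decays geometrically.
\item They have finite first moments, and $\beta(k)=0$ for some $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By independence, $W$ inherits the integrability assumed in each case. The series in \eqref{eq:A} equals $\int_0^1\beta^{-1}(u)Q_W(u)\dd u$, where $\beta^{-1}(u):=\#\{k\ge0:\beta(k)>u\}$. Cases (i) and (iv) are immediate. In case (ii), $\beta^{-1}\in L^{1+1/\varepsilon}(0,1)$ and H\"older's inequality applies. In case (iii), $\beta^{-1}(u)\le C\log(e/u)$, and $\int_0^1\log(e/u)Q_W(u)\dd u$ is finite for $W\in L\log L$.
\end{proof}

\begin{remark}
The assumptions of \cite{kroll} and \cite{diz} quoted in the introduction imply \eqref{eq:A}, because $\tau_W(u)\le\|W\|_{1+\varepsilon}u^{\varepsilon/(1+\varepsilon)}$. Note also that only $X_k$ and $Y_k$ have to be independent, and not the two processes.

The limit in Theorem \ref{thm:main} (i) has mean $m(\delta_\theta)$, of which $D(\mu)D(\nu)$ is only the term $t=0$. For two independent copies of a symmetric Markov chain on $\{-1,1\}$ with lag-one correlation $r\in(-1,1)$, we have $d_\mu(x,x')=-xx'$ and $D(\mu)=1$, so the mean is $(1+r^2)/(1-r^2)$. Division by $D(\mu)D(\nu)$ therefore need not produce a limit with mean $1$, contrary to what is stated in \cite[Corollary 1]{kroll}.
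\end{remark}

Our negative results use the fact that a large mean forces the statistic to be large with a probability that is bounded from below.

\begin{lemma}\label{lem:large}
In the situation of Theorem \ref{thm:main} (i), suppose that $m(\delta_\theta)>c$. Then $\PP(n\,\dcov(\theta_n)>c)\ge1/100$ for all large $n$.
\end{lemma}
\begin{proof}
Let $J:=\sum_k\kappa_k(\xi_k^2-1)$ and $\sigma^2:=\E J^2=2\sum_k\kappa_k^2$. By the portmanteau theorem, it is enough to show $\PP(J\ge0)\ge1/60$, and we may assume $\sigma>0$. We have $\E J^4=3\sigma^4+48\sum_k\kappa_k^4\le15\sigma^4$. H\"older's inequality gives $\E|J|\ge\sigma^3(\E J^4)^{-1/2}\ge\sigma/\sqrt{15}$. Since $J$ is centred, we also have $\E|J|=2\E J^+\le2\sigma\PP(J>0)^{1/2}$. The two bounds together give the claim.
\end{proof}

We can now show that \eqref{eq:A} is exact for each individual pair of marginals. The process used in the proof is a discrete variant of Matheron's dead leaves model, see \cite{leaves}.

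\begin{theorem}\label{thm:exact}
Let $\mu$ and $\nu$ be probability measures with finite first moments on separable metric spaces, neither of them a point mass, and let $\theta=\mu\otimes\nu$. Let $1\ge b_1\ge b_2\ge\dots$ tend to $0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\sum_{k\ge1}\int_0^{b_k}Q_W(u)\dd u<\infty$.
\item For every strictly stationary sequence with marginal law $\theta$ and $\beta(k)\le b_k$ for all $k\ge1$, the statistic $n\,\dcov(\theta_n)$ converges in distribution.
\item For every such sequence, $(n\,\dcov(\theta_n))_{n\ge1}$ is tight.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, (i) implies (ii), and clearly (ii) implies (iii). We assume that (i) fails and construct a sequence which violates (iii).

\emph{Step 1: A family of processes.} Put $w(v):=Q_W(1-e^{-v})$ for $v>0$. This function is non-increasing and integrable on $(0,1)$, and $w\ge1\vee Q_W$. The randomised probability integral transform provides a probability measure $\pi(\mathrm{d}z,\mathrm{d}v)$ on $(\cX\times\cY)\times(0,\infty)$ whose marginals are $\theta$ and the standard exponential law, and under which $W(z)=w(v)$ almost surely. Define
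$$
\ell^*(v):=1+\#\{k\ge1:v<b_k/2\},
$$
and let $\ell:(0,\infty)\to\{1,2,\dots\}$ be any measurable function with $\ell\le\ell^*$. Note that $\ell(v)=1$ for $v\ge1/2$.

Consider a Poisson process of points $(s,z,v)$, $s\in\Z$, whose intensity for each $s$ is $\ell(v)^{-1}e^v\pi(\mathrm{d}z,\mathrm{d}v)$. We call $v$ the \emph{mark} of the point, and say that the point \emph{covers} the times $s,\dots,s+\ell(v)-1$. The pairs $(z,v)$ of the points covering a given time have intensity $e^v\pi(\mathrm{d}z,\mathrm{d}v)$, so their marks form a Poisson process of rate $1$. Let $Z_k$ be the $z$-coordinate of the point with the smallest mark among those covering $k$. The sequence $(Z_k)$ is strictly stationary. The selected pair $(z,v)$ has law $e^{-v}e^v\pi=\pi$, and so $Z_k\sim\theta$.

For $t\ge1$, the points covering both $0$ and $t$ have intensity $p_t(v)e^v\pi(\mathrm{d}z,\mathrm{d}v)$, where
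$$
p_t(v):=(1-t/\ell(v))^+.
$$
Since $\{\ell>t\}\subseteq(0,b_t/2)$, such a point exists with probability at most $b_t/2$. If there is none, then $(Z_k)_{k\ge t}$ coincides with the sequence obtained by the same rule from the points with $s\ge1$ alone. The latter sequence is independent of $(Z_k)_{k\le0}$. Substituting it changes both the joint law and the product law in the definition of $\beta(t)$ by at most $b_t/2$. Hence $\beta(t)\le b_t$. The same argument shows that $\beta(t)=0$ for large $t$ if $\ell$ is bounded.

\emph{Step 2: A lower bound for the mean.} By Lemma \ref{lem:kernel}, there are $c_0,C_0>0$ with
$$
\delta_\theta(z,z)\ge c_0W(z),\qquad|\delta_\theta(z,z')|\le C_0\sqrt{W(z)W(z')}.
$$
Choose $\eta_0\in(0,1/2]$ so small that $\varepsilon_0:=\int_0^{\eta_0}\sqrt{w(v)}\dd v$ satisfies $\varepsilon_0\le1$ and $8C_0\varepsilon_0\le c_0/12$. We claim that if $\ell$ is bounded and equals $1$ on $(\eta_0,\infty)$, then
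\begin{equation}\label{eq:lower}
m(\delta_\theta)\ge\frac{c_0}{4}\int_0^\infty(\ell(v)-1)w(v)\dd v.
\end{equation}

Fix $t\ge1$, and put $\Lambda(v):=\int_0^vp_t(u)\dd u$ and $I_t:=\int_0^\infty p_t(v)w(v)\dd v$. For $v\le v'$, the probability that no point with mark below $v$ covers $0$ and no point with mark below $v'$ covers $t$ is $e^{-v-v'+\Lambda(v)}$. Either the same point is selected at times $0$ and $t$, or two different points are selected, in which case the one with the smaller mark covers only one of the two times. The Mecke equation \cite[Chapter 4]{last} therefore gives
\begin{equation}\label{eq:mecke}
\E\delta_\theta(Z_0,Z_t)=\int\delta_\theta(z,z)p_t(v)e^{-v+\Lambda(v)}\dd\pi+\int\delta_\theta(z,z')\,\omega(v\wedge v')\dd\pi^2,
\end{equation}
where $\omega(v):=(1-p_t(v))e^{\Lambda(v)}$. As $p_t$ vanishes beyond $1/2$, the first integral is at least $c_0\int p_t(v)w(v)e^{-2v}\dd v\ge c_0I_t/3$.

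Since $\delta_\theta$ is degenerate, we may replace $\omega$ by $\bar\omega:=\omega-e^{\Lambda(\eta_0)}$ in the second integral. The function $\bar\omega$ vanishes on $(\eta_0,\infty)$, and $|\bar\omega(v)|\le2(p_t(v)+\Lambda(\eta_0))$ because $\Lambda(\eta_0)\le1/2$. By symmetry and then by degeneracy, the second integral equals
$$
2\int_{\{v<v'\}}\delta_\theta(z,z')\bar\omega(v)\dd\pi^2=-2\int_{\{v'<v\}}\delta_\theta(z,z')\bar\omega(v)\dd\pi^2.
$$
On the right, only $v,v'\le\eta_0$ contribute. Using $w\ge1$, which also gives $\Lambda(\eta_0)\le I_t$, we can bound the modulus by
$$
4C_0\varepsilon_0\int_0^{\eta_0}\big(p_t(v)+\Lambda(\eta_0)\big)\sqrt{w(v)}\dd v\le4C_0\varepsilon_0(1+\varepsilon_0)I_t\le c_0I_t/12.
$$
So \eqref{eq:mecke} yields $\E\delta_\theta(Z_0,Z_t)\ge c_0I_t/4$. Since $2\sum_{t\ge1}p_t=\ell-1$ and $\E\delta_\theta(Z_0,Z_0)\ge0$, this proves \eqref{eq:lower}.

\emph{Step 3: Choice of $\ell$.} By \eqref{eq:tau} and the failure of (i),
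$$
\int_0^\infty(\ell^*-1)w\dd v=\sum_{k\ge1}\int_0^{b_k/2}w\dd v\ge\frac12\sum_{k\ge1}\tau_W(b_k)=\infty.
$$
For every $\eta>0$, the integral over $(\eta,\infty)$ is finite, so the integral over $(0,\eta)$ is infinite. We choose $\eta_0>\eta_1'>\eta_1>\eta_2'>\dots$ and integers $n_j$ recursively. Given $\eta_{j-1}$, take $\eta_j'\in(0,\eta_{j-1})$ with
$$
\frac{c_0}4\int_{\eta_j'}^{\eta_{j-1}}(\ell^*-1)w\dd v>j.
$$
Let $\ell_j$ equal $\ell^*$ on $\bigcup_{i\le j}(\eta_i',\eta_{i-1}]$ and $1$ elsewhere. As $\ell_j$ is bounded, its process satisfies \eqref{eq:A}. By \eqref{eq:lower} and Lemma \ref{lem:large}, there is an $n_j$ such that, for this process, $n_j\dcov(\theta_{n_j})>j$ with probability at least $1/100$. Then take $\eta_j\in(0,\eta_j')$ with $2n_j\eta_j\le1/200$.

Let $\ell:=\lim_j\ell_j\le\ell^*$. Since $\ell=\ell_j$ on $(\eta_j,\infty)$, the Poisson processes for $\ell$ and $\ell_j$ can be coupled so that they share all points with marks above $\eta_j$. The two sequences then agree at the times $1,\dots,n_j$, unless one of these times is covered, in one of the two processes, by a point with mark at most $\eta_j$. This has probability at most $2n_j\eta_j$. The process for $\ell$ thus satisfies
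$$
\PP\big(n_j\dcov(\theta_{n_j})>j\big)\ge1/200\qquad\text{for all }j,
$$
and (iii) fails.
\end{proof}

\begin{remark}
In particular, the bound $\beta(k)\le1/k$ is insufficient for every non-degenerate pair $\mu,\nu$. Under $(1+\varepsilon)$-moments, $\beta(k)=O(k^{-r})$ is sufficient for $r>1+1/\varepsilon$ but not for $r=1+1/\varepsilon$. For the latter claim, take $|Y_0|$ bounded and $Q_{|X_0|}(u)=u^{-1/(1+\varepsilon)}/\log(1/u)$ for small $u$. The terms of the series in (i) are then of order $1/(k\log k)$.
\end{remark}

We turn to $\alpha$-mixing. The proof of part (i) below uses the representation of the statistic as a squared norm from \cite{lyons}, in the same way as \cite{diz}, but combines it with (C).

\begin{theorem}\label{thm:alpha}
\begin{enumerate}[(i)]
\item Let $\cX$ and $\cY$ be separable metric spaces of negative type, $\theta=\mu\otimes\nu$ and $\sum_{k\ge0}\int_0^{\alpha(k)}Q_W(u)\dd u<\infty$. Then
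$$
n\,\dcov(\theta_n)\tod\sum_k\lambda_k\zeta_k^2.
$$
Here the $\lambda_k$ are the positive eigenvalues of the kernel $\delta_\theta$ on $L^2(\theta)$, with orthonormal eigenfunctions $\varphi_k$, and $(\zeta_k)$ is centred Gaussian with $\E\zeta_k\zeta_l=\sum_{t\in\Z}\E\varphi_k(Z_0)\varphi_l(Z_t)$.
\item Let $1\ge a_1\ge a_2\ge\dots$ be strictly positive. There are a compact metric space $\cX=\cY$ and two independent, strictly stationary sequences $(X_k)$ and $(Y_k)$ in it such that $(Z_k)$ satisfies $\alpha(k)\le a_k$ for all $k\ge1$, but $(n\,\dcov(\theta_n))_{n\ge1}$ is not tight.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\phi$ and $\psi$ be the embeddings. They are continuous, so the Hilbert spaces can be taken separable. After a translation, $\E\phi(X_0)=0$ and $\E\psi(Y_0)=0$. Then $d_\mu(x,x')=-2\langle\phi(x),\phi(x')\rangle$, and hence $\delta_\theta(z,z')=\langle\Phi(z),\Phi(z')\rangle$ with $\Phi(z):=2\phi(x)\otimes\psi(y)$. The same computation for $\theta_n$ gives
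$$
n\,\dcov(\theta_n)=\Big\|\frac1{\sqrt n}\sum_{i=1}^n\Phi(Z_i)-2\Big(\frac1{\sqrt n}\sum_{i=1}^n\phi(X_i)\Big)\otimes\Big(\frac1n\sum_{i=1}^n\psi(Y_i)\Big)\Big\|^2.
$$
The maps $\phi$, $\psi$ and $\Phi$ are centred, and their squared norms are at most $CW$. By (C), the second term inside the norm tends to $0$ in probability, and the first converges to a Gaussian element $N$. The limit is therefore $\|N\|^2$. Let $(\lambda_k,e_k)$ be the eigenpairs with $\lambda_k>0$ of the covariance operator of $\Phi(Z_0)$. Both $\Phi(Z_0)$ and $N$ lie almost surely in the closed span of the $e_k$. The stated form of the limit follows with $\varphi_k=\lambda_k^{-1/2}\langle\Phi,e_k\rangle$ and $\zeta_k=\lambda_k^{-1/2}\langle N,e_k\rangle$.

(ii) We use the known fact that passing to many independent copies of a Gaussian sequence does not increase its maximal correlation.

\emph{Step 1: A building block.} Given an integer $L\ge1$, let $r:=a_L/(4L)$. Let $R$ be the Toeplitz matrix on $\Z$ with entries $r$ at the lags $\pm1,\dots,\pm L$ and $0$ elsewhere. Its operator norm is at most $a_L/2\le1/2$. So $\mathrm{Id}+R\ge\mathrm{Id}/2$ is the covariance matrix of a centred stationary Gaussian sequence. For this sequence, linear combinations over disjoint sets of times have correlation at most $a_L$ in modulus. They are uncorrelated if the two sets are at distance greater than $L$.

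Take $K$ independent copies of the sequence, and let $S_k\in\{-1,1\}^K$ be the vector of their signs at time $k$. Put $r':=(2/\pi)\arcsin r>0$. For distinct $s,s'\in\{-1,1\}^K$, let $d(s,s'):=1$ if $\langle s,s'\rangle>Kr'/2$, and $d(s,s'):=2$ otherwise. With $d(s,s):=0$, this is a metric, as all non-zero distances lie in $[1,2]$. As $K\to\infty$, the law of large numbers gives $K^{-1}\langle S_0,S_t\rangle\to r'$ for $1\le|t|\le L$, and $K^{-1}\langle S_0,S_0'\rangle\to0$ for an independent copy $S_0'$. We can thus fix $K$ so large that
\begin{equation}\label{eq:block}
\E d(S_0,S_t)-\E d(S_0,S_0')\ \begin{cases}\le-1/2,&|t|\le L,\\=0,&|t|>L.\end{cases}
\end{equation}

\emph{Step 2: The space.} Take independent building blocks $(S_k^{(j)})_{k\in\Z}$ with parameters $L_j$ and metrics $d_j$, $j\ge1$. Let $\cX$ be the product of their state spaces with the metric $d:=\sum_jc_jd_j$, where $c_1=1/4$ and $0<c_{j+1}\le c_j/2$. This space is compact and has diameter at most $1$. Let $X_k:=(S_k^{(j)})_{j\ge1}$, and let $(Y_k)$ be an independent copy of $(X_k)$. Each $Z_k$ is a function of the values at time $k$ of countably many independent Gaussian sequences. By (K) and the Cauchy--Schwarz inequality,
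$$
\alpha(k)\le\sup\{a_{L_j}:L_j\ge k\}\le a_k.
$$

\emph{Step 3: The parameters.} Given $c_1,\dots,c_j$ and the first $j-1$ blocks, choose $L_j>4j/c_j^2$. Let $\dcov^{(j)}$ denote the distance covariance computed from the first $j$ coordinates with the metric $\sum_{i\le j}c_id_i$. These coordinates form a finite-state sequence with finite range of dependence, so Theorem \ref{thm:main} (i) applies. Since the two processes are independent copies of each other, \eqref{eq:block} shows that the limit has mean
$$
\sum_{t\in\Z}\Big(\sum_{i\le j}c_i\big\{\E d_i(S_0^{(i)},S_t^{(i)})-\E d_i(S_0^{(i)},S_0^{(i)\prime})\big\}\Big)^2\ge\frac{L_jc_j^2}4>j.
$$
By Lemma \ref{lem:large}, there is an $n_j$ with $\PP(n_j\dcov^{(j)}(\theta_{n_j})>j)\ge1/100$. Now choose $c_{j+1}\le c_j/2$ with $8n_jc_{j+1}\le1$.

The coordinates beyond $j$ change each distance by at most $4c_{j+1}$. The empirical distance covariance is $n^{-2}$ times the Frobenius product of the doubly centred distance matrices. Double centring is a contraction in the Frobenius norm, and all distances are at most $1$. Hence $|\dcov(\theta_n)-\dcov^{(j)}(\theta_n)|\le8c_{j+1}$ for all $n$. It follows that $\PP(n_j\dcov(\theta_{n_j})>j-1)\ge1/100$ for all $j$.
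\end{proof}

Since $\alpha(k)\le\beta(k)$, Theorem \ref{thm:exact} shows that the condition in part (i) is exact as well.

\section{Generalisation to pseudometric spaces}
\label{sec:pseudo}
For $\gamma>0$, let $\dcov_\gamma$ and $d_\mu^{(\gamma)}$ be defined with $d^\gamma$ in place of $d$. For $\gamma>1$, the function $d^\gamma$ may violate the triangle inequality, so it is a pseudometric in the terminology of \cite{kroll}. The limit distribution is obtained there for $\gamma\in(1,2)$, provided that both spaces embed isometrically into Hilbert spaces. Our argument needs no embedding and works for all $\gamma$.

Following Janson \cite{janson}, put $\gamma^*:=\max\{\gamma,2\gamma-2\}$, and let
$$
W_\gamma(z):=(1+|x|^{\gamma^*})(1+|y|^{\gamma^*}).
$$
The next lemma is a version of the estimates in Section 3 of his paper.

\begin{lemma}\label{lem:power}
If $\mu$ has a finite $\gamma^*$-moment, there is a constant $C$ such that $|d_\mu^{(\gamma)}(x,x')|\le C\sqrt{(1+|x|^{\gamma^*})(1+|x'|^{\gamma^*})}$ for all $x,x'$.
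\end{lemma}
\begin{proof}
As in Lemma \ref{lem:kernel}, it suffices to prove the bound for $k:=d(x,x')^\gamma-a^\gamma-b^\gamma$, where $a:=|x|\ge b:=|x'|$. We have $|d(x,x')-a|\le b$. For $\gamma\le1$, this gives $|k|\le2b^\gamma\le2(ab)^{\gamma/2}$. For $\gamma>1$, the mean value theorem gives
$$
|k|\le\gamma(2a)^{\gamma-1}b+b^\gamma\le Ca^{\gamma-1}b.
$$
Finally, $a^{\gamma-1}b\le(ab)^{\gamma/2}$ if $\gamma\le2$, and $a^{\gamma-1}b\le a^{\gamma-1}(1+b^{\gamma-1})$ if $\gamma>2$.
\end{proof}

\begin{corollary}
For every $\gamma>0$, Theorem \ref{thm:main} holds for $\dcov_\gamma$ on arbitrary separable metric spaces if $W$ is replaced by $W_\gamma$. For $\gamma\le1$, so does Theorem \ref{thm:exact}, with $\gamma$-moments in place of first moments.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{thm:main} uses the triangle inequality only through the upper bound in Lemma \ref{lem:kernel}, which we replace by Lemma \ref{lem:power}. For $\gamma\le1$, the function $d^\gamma$ is a metric inducing the same topology as $d$, so Theorem \ref{thm:exact} applies directly.
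\end{proof}

In particular, if $\theta=\mu\otimes\nu$ and $\gamma\le2$, then finite $(1+\varepsilon)\gamma$-moments and $\sum_kk^{1/\varepsilon}\beta(k)<\infty$ ensure that $n\,\dcov_\gamma(\theta_n)$ converges in distribution.

\section{Further work}
Both the mean and the weights of the limit in Theorem \ref{thm:main} depend on the unknown law of the process, so critical values have to be estimated. Bootstrap procedures have been justified for Euclidean data in \cite{bdk} and for positive definite kernels in \cite{diz}. We have not studied whether they remain valid on general spaces under \eqref{eq:A} alone.

The space in Theorem \ref{thm:alpha} (ii) is built from pieces of very high dimension. It would be interesting to know which bounds on covering numbers allow a limit theorem under $\alpha$-mixing in the absence of negative type. We also leave open whether the condition for $\dcov_\gamma$ is exact when $\gamma>1$, where our proof of the lower bound in Lemma \ref{lem:kernel} does not apply.

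\begin{thebibliography}{99}

\bibitem{berbee}
\textsc{Berbee, H. C. P.} \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts 112, Amsterdam, 1979.

\bibitem{bdk}
\textsc{Betken, A., Dehling, H., and Kroll, M.} A bootstrap test for independence of time series based on the distance covariance. arXiv:2112.14091.

\bibitem{billingsley}
\textsc{Billingsley, P.} \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{boniece}
\textsc{Boniece, B. C., Horv\'ath, L., and Trapani, L.} Online detection of distributional changes for time series in metric spaces. arXiv:2608.26422.

\bibitem{leaves}
\textsc{Bordenave, C., Gousseau, Y., and Roueff, F.} The dead leaves model: a general tessellation modeling occlusion. \emph{Adv. Appl. Probab. 38} (2006), 31--46.

\bibitem{borisov}
\textsc{Borisov, I. S., and Volodko, N.} Orthogonal series and limit theorems for canonical U- and V-statistics of stationary connected observations. arXiv:0906.5465.

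\bibitem{bradley97}
\textsc{Bradley, R. C.} On quantiles and the central limit question for strongly mixing sequences. \emph{J. Theoret. Probab. 10} (1997), 507--555.

\bibitem{bradley}
\textsc{Bradley, R. C.} \emph{Introduction to Strong Mixing Conditions}, vols. 1--3. Kendrick Press, 2007.

\bibitem{davis}
\textsc{Davis, R. A., Matsui, M., Mikosch, T., and Wan, P.} Applications of distance correlation to time series. \emph{Bernoulli 24} (2018), 3087--3116.

\bibitem{diz}
\textsc{Diz-Castro, D., Febrero-Bande, M., and Gonz\'alez-Manteiga, W.} Kernel-based independence and mean independence tests for weakly dependent data. arXiv:2604.28104.

\bibitem{dmr}
\textsc{Doukhan, P., Massart, P., and Rio, E.} The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist. 30} (1994), 63--82.

\bibitem{eagleson}
\textsc{Eagleson, G. K.} Orthogonal expansions and U-statistics. \emph{Austral. J. Statist. 21} (1979), 221--237.

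\bibitem{giraudo23}
\textsc{Giraudo, D.} Functional central limit theorem and Marcinkiewicz strong law of large numbers for Hilbert-valued U-statistics of absolutely regular data. arXiv:2311.05202.

\bibitem{giraudo26}
\textsc{Giraudo, D.} Functional central limit theorems for U-statistics of $\beta$-mixing data. arXiv:2605.30999.

\bibitem{janson}
\textsc{Janson, S.} On distance covariance in metric and Hilbert spaces. arXiv:1910.13358.

\bibitem{kr}
\textsc{Kolmogorov, A. N., and Rozanov, Yu. A.} On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl. 5} (1960), 204--208.

\bibitem{kroll}
\textsc{Kroll, M.} Asymptotic behaviour of the empirical distance covariance for dependent data. arXiv:2007.08936, version dated December 24, 2020.

\bibitem{last}
\textsc{Last, G., and Penrose, M.} \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

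\bibitem{leucht}
\textsc{Leucht, A.} Degenerate U- and V-statistics under weak dependence: asymptotic theory and bootstrap consistency. \emph{Bernoulli 18} (2012), 552--585.

\bibitem{lyons}
\textsc{Lyons, R.} Distance covariance in metric spaces. \emph{Ann. Probab. 41} (2013), 3284--3305. Errata: \emph{Ann. Probab. 46} (2018), 2400--2405.

\bibitem{mpu}
\textsc{Merlev\`ede, F., Peligrad, M., and Utev, S.} Sharp conditions for the CLT of linear processes in a Hilbert space. \emph{J. Theoret. Probab. 10} (1997), 681--693.

\bibitem{rio}
\textsc{Rio, E.} \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.

\bibitem{srb}
\textsc{Sz\'ekely, G. J., Rizzo, M. L., and Bakirov, N. K.} Measuring and testing dependence by correlation of distances. \emph{Ann. Statist. 35} (2007), 2769--2794.

\bibitem{viennet}
\textsc{Viennet, G.} Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields 107} (1997), 467--492.

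\bibitem{yoshihara}
\textsc{Yoshihara, K.} Limiting behavior of U-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete 35} (1976), 237--252.

\end{thebibliography}
\end{document}
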